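\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bc}{\beta_{\rm C}}
\newcommand{\TC}{T_{\rm C}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\noindent{\LARGE\bf Exact finite-size scaling of the interfacial adsorption at the first-order transition of the Potts model}

\vspace{20pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We study rigorously the net-adsorption $W_L$ of the $q$-state Potts model on the $L^{d-1}\times(L+2)$ lattice. Let $m$ be the magnetization at $\TC$ and let $w=(q-2)m/q$. The peak of $W_L/L$ is asymptotically at most $w$, so that linear growth implies a first-order transition. Whenever exactly $q+1$ phases coexist with positive interface tension, the peak tends to $w$, and $W_L/L$ has a plateau above $\TC$ of width proportional to $1/L$. For $d\ge3$, large $q$ and even $L$ we also find the scaling function in the window $L^{-d}$. It is strictly monotone and gives $W_L(\TC)/L\to w/3$. The law $L^{-d}$ proposed for the shift of the peak is false in this case.

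\section{Introduction}

The $q$-state Potts ferromagnet is a standard model of a thermal first-order transition. In two dimensions its transition is of first order exactly when $q>4$ \cite{baxter,dst,dghmt}. In higher dimensions a first-order transition has been proved for large $q$ \cite{ks}, and for $q\ge3$ and large $d$ \cite{bch}.

The case $q=d=3$ is still open \cite{wy}, although simulations agree that it is weakly first-order. In units $k_{\rm B}=J=1$, Janke and Villanova \cite{jv} found $\bc=1/\TC=0.550565(10)$ and the latent heat $0.1614(3)$. For twice the order--disorder interface tension they found $0.00163(2)$.

An interface between the states 1 and 2 adsorbs the other states. Their excess per unit area is the net-adsorption $W_L$ \cite{sp}. For first-order transitions Yamagata and Kasono \cite{yk} proposed
\begin{equation}
W_L(T)\approx L\,\tilde\Omega(tL^d),\qquad t=1-T/\TC ,
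\label{ansatz}
\end{equation}
with an undetermined function $\tilde\Omega$. Taking $\tilde\Omega$ to have a maximum, Yamagata \cite{yam} deduced that the height and the position of the peak obey
\begin{equation}
W_{\max}(L)\propto L,\qquad T_{\max}(L)-\TC\propto L^{-d}.
\label{laws}
\end{equation}
He fitted these laws for $q=d=3$ and $L\le30$. He concluded that the transition is of first order, with $\TC=1.8166(2)$.

Later studies of the adsorption have mostly been two-dimensional \cite{ciss,ds}. Rigorous results include relations between the interface tensions \cite{dmmr,schonmann,mmrs} and the theorem of Dober, Glazman and Ott \cite{dgo} on a planar interface with pinned ends, whose wetting layer has width $\sqrt L$. Finite-size scaling of bulk quantities has been proved at large $q$ for periodic \cite{bkms} and weak \cite{bkm} boundary conditions. In the latter case the shifts are of order $1/L$, and such shifts have been seen numerically with fixed boundaries \cite{bv}. We know of no rigorous treatment of (\ref{ansatz}) or (\ref{laws}) for the Potts model.

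Our aim is to determine the asymptotic form of $W_L$ in the geometry of \cite{yam}. We prove the first law in (\ref{laws}) with its amplitude, under a standard description of the coexisting phases. At large $q$ we compute the scaling function and disprove the second law. The underlying physical pictures are well known: capillary condensation and its absence between opposing walls \cite{pe}, and a gas of freely moving flat interfaces \cite{pf,bi}. We do not prove that the transition at $q=d=3$ is of first order, and we give no new numerical value of $\TC$.

Section 2 defines the model and section 3 states the results. Section 4 treats the scale $1/L$. In section 5 we show that interfaces are flat at large $q$, and in section 6 we treat the scale $L^{-d}$. Section 7 is a summary.

\section{Interfacial adsorption and random clusters}

Let $d\ge2$ and let $q\ge3$ be an integer. Consider the cylinder $(\Z/L\Z)^{d-1}\times\{0,\dots,H\}$, whose layers have $A=L^{d-1}$ sites. The layers $0$ and $H$ are the walls. Their spins are fixed to labels $a,b\in\{0,1,\dots,q\}$. All other spins $\sigma_i$ take the colours $1,\dots,q$, so the label $0$ describes a free wall. A configuration has weight $e^{\beta N}$, where $N$ counts the bonds which join equal spins and do not lie in a wall. We write $Z_H^{ab}$ and $P_H^{ab}$ for the partition function and the probability, and omit $H$ when $H=L+1$. The net-adsorption is
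\begin{equation}
W_L=\frac1A\sum_i\left[P^{12}(\sigma_i\ge3)-P^{11}(\sigma_i\ge3)\right].
\end{equation}

We use the random-cluster representation and its standard properties \cite{grimmett}. Open each bond between equal spins with probability $1-e^{-\beta}$. The set $\omega$ of open bonds has a law $\phi_H^{ab}$ with weights $z^{|\omega|}q^{k(\omega)}$. Here $z=e^\beta-1$, and $k$ counts the clusters of free spins not joined to a coloured wall. These clusters have independent uniform colours.

The laws $\phi^{00},\phi^{10},\phi^{11}$ satisfy the FKG inequality and increase with $\beta$. Free laws increase with the domain and wired laws decrease. Arbitrary boundary spins give the wired law conditioned on a decreasing event, and hence a law below the wired one. In particular, if $D$ is the event that no open path joins the walls,
\begin{equation}
\phi^{12}_H=\phi^{11}_H(\,\cdot\mid D),\qquad Z^{12}_H/Z^{11}_H=\phi^{11}_H(D).
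\end{equation}

Let $\theta^{ab}$ be the expected fraction of the $L^d$ free sites that are joined to a coloured wall. Then
\begin{equation}
\frac{W_L}{L}=\frac{q-2}{q}\,(\theta^{11}-\theta^{12}),\qquad \theta^{12}\le2\theta^{10}.
\label{W}
\end{equation}
The inequality holds because, given the cluster of one wall, the other bonds have the wired--free law on a subgraph.

Put $\psi(j)=(q-1+e^{\beta j})/q$, and let $j_K$ be the number of sites of a cluster $K$ in layer 1. Then
\begin{equation}
Z_H^{10}/Z_H^{00}=\phi_H^{00}\Big[\prod_K\psi(j_K)\Big].
\label{wall}
\end{equation}
The product increases with $\omega$, since $\psi(j)\psi(j')\le\psi(j+j')$. Thus (\ref{wall}) increases with $\beta$ and with $H$. The ratio $Z^{12}_H/Z_H^{02}$ is the $\phi_H^{02}$-mean of the same product over the clusters not joined to the top. Conditioning on the top cluster and using $\psi\ge1$, we recover the known inequality \cite{dmmr,schonmann}
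\begin{equation}
Z_H^{12}Z_H^{00}\le (Z_H^{10})^2 .
\label{sch}
\end{equation}

\section{Finite-size scaling theory}

Let $\mu^0$ be the free Gibbs state on $\Z^d$ at $\bc$, and let $\mu^1,\dots,\mu^q$ be the states with constant boundary spins. Their bond laws are the free law $\phi^0$ and the wired law $\phi^1$. Let $e_c$ be the number of agreeing bonds per site in $\mu^c$. We put
\[
m=\phi^1(0\leftrightarrow\infty)=\frac{q\mu^1(\sigma_0=1)-1}{q-1},\qquad
w=\frac{q-2}{q}\,m,\qquad \Delta=e_1-e_0 .
\]
Let $F_H^{ab}=\lim_{L\to\infty}A^{-1}\log Z_H^{ab}$. This limit does not depend on the conditions at the sides. The order--order interface tension is
\[
\tau=\lim_{H\to\infty}\left[F^{11}_H(\bc)-F^{12}_H(\bc)\right].
\]
It exists because $\phi_H^{11}(D)$ increases with $H$.

The usual description of the first-order transition consists of two properties.
\begin{itemize}
\item[(F1)] The states $\mu^0,\dots,\mu^q$ are distinct and are exactly the ergodic translation-invariant Gibbs states at $\bc$.
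\item[(F2)] $\tau>0$.
\end{itemize}
Property (F1) implies that $m>0$, that $\Delta>0$ and that $\phi^0$ has no infinite cluster. For $d=2$ and $q>4$, (F1) is proved in \cite{gm}, and (F2) follows by duality from the exponential decay of connections in $\phi^0$ \cite{dghmt}. For $d\ge3$ and large $q$, (F1) is proved in \cite{martirosian}, and we check (F2) in section 5.

Fix any non-negative sequence $\varepsilon_L\to0$. Let $W_{\max}(L)$ be the maximum of $W_L$ over $\beta\le\bc+\varepsilon_L$, and let $T_{\max}(L)$ be a temperature at which it is attained.

\begin{theorem}
Let $d\ge2$ and $q\ge3$.

(a) $\limsup W_{\max}(L)/L\le w$. In particular, linear growth of the peak implies $m>0$.

(b) Assume (F1) and (F2). Then $W_{\max}(L)/L\to w$, and
\begin{equation}
\lim_{L\to\infty}\frac{W_L(\bc-y/L)}{L}=
\begin{cases} w,& 0<y<\tau/\Delta,\\ 0,& y>\tau/\Delta.\end{cases}
\label{plateau}
\end{equation}
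\end{theorem}

In both cases of (\ref{plateau}) we have $tL^d\to-\infty$. Hence no function $\tilde\Omega$ makes (\ref{ansatz}) hold uniformly near $\TC$.

\begin{theorem}
Let $d\ge3$ and $q\ge q_0(d)$. Then (F1) and (F2) hold. As $L\to\infty$ through even values, uniformly for bounded $x$,
\begin{equation}
\frac1L\,W_L\Big(\bc-\frac{x}{\Delta L^d}\Big)\to w\,\Omega(x),\qquad
\Omega(x)=\frac{\int_0^1 s(1-s)e^{xs}\,ds}{\int_0^1(1-s)e^{xs}\,ds}.
\label{Omega}
\end{equation}
Moreover $L^d\,(T_{\max}(L)-\TC)\to+\infty$.
\end{theorem}

In closed form $\Omega(x)=(e^x-1)/(e^x-1-x)-2/x$. Its derivative is a variance, so $\Omega$ increases strictly, from $0$ to $1$. Also $\Omega(0)=1/3$.

\section{The scale $1/L$}

We first prove theorem 1(a). For $\beta\le\bc+\varepsilon_L$, comparison with a wired box $B_r$ of radius $r$ gives
\[
\theta^{11}\le\phi^{\rm wired}_{B_r,\bc+\varepsilon_L}(0\leftrightarrow\partial B_r)+O(r/L).
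\]
The right side tends to $m$ as $L\to\infty$ and then $r\to\infty$. Now use (\ref{W}).

We assume (F1) in the rest of this section. Take cylinders whose sides all diverge, let $\beta\to\bc$, and view the configuration from a uniformly chosen site. We call a subsequential limit a {\it local limit}. It is a translation-invariant Gibbs state, and hence a mixture of $\mu^0,\dots,\mu^q$. Put $e^{ab}=L^{-d}\partial_\beta\log Z^{ab}$. If $\limsup e^{ab}\le e_0$, the local limit must be $\mu^0$.

We begin by showing that periodic sides contribute no surface term.

\begin{lemma}
If $\beta\to\bc$ as $L\to\infty$, then $A^{-1}\log Z^{ab}-F^{ab}_{L+1}\to0$.
\end{lemma}

\begin{proof}
Allow horizontal sides $L_1,\dots,L_{d-1}\ge L$, with product $A'$. Then $Z={\rm Tr}\,M^{L_1}$, where the transfer matrix $M$ is positive semidefinite and has positive entries. Let $\lambda$ be its largest eigenvalue. We show, uniformly in the sides, that
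\[
0\le\log(Z/\lambda^{L_1})=o(A').
\]
The lemma follows by enlarging the sides one at a time. Only the upper bound needs proof.

Let $X_j$ be the spins with first coordinate $j$, and let $\hat M$ be the stochastic matrix obtained from $M/\lambda$ by conjugation with its Perron vector. Write $S$ for entropy and $I$ for mutual information. Then
\[
\log(Z/\lambda^{L_1})=S(X_0,\dots,X_{L_1-1})+\sum_j\langle\log\hat M(X_j,X_{j+1})\rangle .
\]
Cut the cycle at $0$ and at $p=\lfloor L_1/2\rfloor$. On each arc, the entropy given the initial slice plus the corresponding part of the sum is non-positive, by Gibbs' inequality. The arcs are independent given $X_0$ and $X_p$. Their two conditional entropies therefore add up to $S(X_0,\dots,X_{L_1-1})-I(X_0;X_p)$. Hence
\[
\log(Z/\lambda^{L_1})\le I(X_0;X_p).
\]

Cover slice $0$, apart from a fraction $O(r/L)$, by disjoint boxes of radius $r$ centred on it. For each box let $\xi$ be its boundary spins and $Y$ its interior spins in slice $0$. Given the spins outside the interiors, the $Y$'s are independent, and the law of each depends only on its $\xi$. The slice has at most $A'$ free sites, so
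\[
I(X_0;X_p)\le\sum_{\rm boxes}I(Y;\xi)+O(1/r+r/L)A' .
\]
We average over vertical shifts of the covering. Since $I(Y;\xi)$ is concave in the law of $\xi$, its average is asymptotically at most its value in a local limit. That value is at most $\max_c I_{\mu^c}(Y;\xi)+\log(q+1)$.

It remains to prove $I_{\mu^c}(Y;\xi)=o(r^{d-1})$. It is enough to construct $Y'$, independent of $\xi$, that differs from $Y$ on a vanishing expected fraction of the sites. Indeed $I(Y;\xi)\le S(Y|Y')$, and Fano's inequality applies site by site.

For $c\ge1$ let $\omega'$ have the wired law in the box. Given $\xi$, we can couple it above $\omega$. Far from the boundary both bond densities tend to that of $\phi^1$. So $\omega$ and $\omega'$ differ at such a bond with vanishing probability.

For $c=0$ let $\omega'$ have the free law in the interior. Condition on $\xi$ and on the clusters meeting the boundary, and delete these clusters. What remains has a free law on a subgraph and can be coupled below $\omega'$. As $\phi^0$ has no infinite cluster, both densities tend to that of $\phi^0$, with the same conclusion.

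Colour $\omega'$ in the usual way, with boundary colour $c$ if $c\ge1$. Keep the colour of each interior cluster that it shares with $\omega$. This defines $Y'$. A site in an infinite cluster of $\omega$ has colour $c$ in both configurations. At any other site far from the boundary, a mismatch requires a finite cluster of radius more than $R$, or a differing bond within distance $R+1$. Let $r\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lemma}
Let $\beta=\bc-y/L$ with $y>0$. Then $\theta^{12}\to0$ and $e^{12}\to e_0$.
\end{lemma}

\begin{proof}
A slab with free boundaries has a bond law below $\phi^0$ when $\beta\le\bc$. Integration in $\beta$ gives
\[
F^{00}_{L+1}(\bc)-F^{00}_{L+1}(\bc-y/L)\le ye_0 .
\]
By (\ref{wall}), $R_H(\beta)=F^{10}_H-F^{00}_H$ increases in both variables. It is continuous in $\beta$ and at most $\beta$. Thus $R_{L+1}(\bc)$ and $R_{L+1}(\bc-y/L)$ both tend to $\sup_HR_H(\bc)$. With lemma 1 we get
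\[
A^{-1}\left[\log Z^{10}(\bc)-\log Z^{10}(\bc-y/L)\right]\le ye_0+o(1).
\]
Convexity gives $e^{10}\le e_0+o(1)$ at $\bc-y/L$. So $P^{10}$ has local limit $\mu^0$, and $\theta^{12}\le2\theta^{10}\to0$.

Under $\phi^{12}$, the clusters not joined to a wall are dominated by $\phi^{00}$, and hence by $\phi^{10}$. A local limit of $P^{12}$ therefore has no infinite cluster, and so equals $\mu^0$.
\end{proof}

Put $\tau_L(\beta)=-A^{-1}\log\phi^{11}(D)$. By lemma 1, $\tau_L(\bc)\to\tau$.

\begin{lemma}
If $\beta\to\bc$ and $\liminf\tau_L(\beta)>0$, then $P^{11}$ has local limit $\mu^1$.
\end{lemma}

\begin{proof}
Take a patch of side $r$ in any layer. Let $E$ be the decreasing event that none of its sites is joined to a wall. For large $L$ the layer is covered by at most $2A/r^{d-1}$ translates of the patch. If $E$ occurs for all of them, then $D$ occurs. The FKG inequality gives
\[
\phi^{11}(E)\le\exp(-\tau_Lr^{d-1}/2).
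\]
Since $r$ is arbitrary, every local limit has almost surely an infinite open cluster of colour 1. Only $\mu^1$ has this property.
\end{proof}

\begin{proof}[Proof of theorem 1(b)]
The functions $y\mapsto\tau_L(\bc-y/L)$ are non-negative, non-increasing and uniformly Lipschitz. Their derivative is $e^{12}-e^{11}$. Take a subsequential limit. Wherever it is positive and $y>0$, lemmas 2 and 3 give $e^{11}-e^{12}\to\Delta$. By dominated convergence the limit is $\max(\tau-\Delta y,0)$.

For $0<y<\tau/\Delta$ we therefore have $\theta^{11}\to m$ and $\theta^{12}\to0$. For $y>\tau/\Delta$, the mean of $e^{11}$ over $[\tau/\Delta,y]$ tends to $e_0$. Since $e^{11}$ decreases with $y$, its value at $y$ is at most $e_0+o(1)$. Hence $\theta^{11}\to0$. This proves (\ref{plateau}), and part (a) then gives $W_{\max}/L\to w$.
\end{proof}

\section{Flat interfaces at large $q$}

From now on $d\ge3$, $q$ is large, and $L$ is even and large depending on $q$. We put $\ell=\lfloor\sqrt L\rfloor$, and take $\ell\le H\le2L$ and $\beta=\bc+O(L^{-d})$. For the walls $12$, this section also allows $\bc\le\beta\le\bc+\varepsilon_L$. The positive constants $C$ and $\kappa$ depend only on $d$ and may change from line to line. Let $f(\beta)$ be the limit of $\log Z$ per site.

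Besides (F1) we use three known facts for large $q$.
\begin{itemize}
\item At $\bc$ we have $z/q^{1/d}\to1$ as $q\to\infty$ \cite{ks,lmmrs,grimmett}.
\item A bond is open with probability at least $1/2$ in $\phi^1$ and at most $1/2$ in $\phi^0$ \cite{ks,lmmrs,grimmett}.
\item A cubic torus of large side $N$ has $Z\le(q+2)e^{fN^d}$, uniformly for $\beta$ near $\bc$ \cite{bkms}.
\end{itemize}

We also use the chessboard estimate \cite{fils}, in the manner of Koteck\'y and Shlosman \cite{ks}. It bounds the probability of events in distinct blocks by a product with one factor for each event. The factor is the probability that the reflected event occurs in every block, raised to the reciprocal of the number of blocks. The estimate applies because the joint law of spins and bonds is reflection positive in planes of sites, by the Markov property.

Regard the bonds in a coloured wall as open, and those touching a free wall as closed. The unit cubes form horizontal {\it rows} and vertical {\it columns}. A cube is {\it open} or {\it closed} if all its bonds are. It is {\it flat} if its vertical bonds are closed, each horizontal face is entirely open or entirely closed, and at least one is open. The number of open horizontal faces is its {\it multiplicity}. All other cubes are {\it bad}.

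For a corner $i$ of a cube $Q$, let $\deg_Q(i)$ count the open bonds of $Q$ at $i$. We define the costs
\[
E(Q,i)=2^{-d}\Big(1-\frac{\deg_Q(i)}d\Big)\,1_{\{\deg_Q(i)\ge1\}},\qquad E(Q)=\sum_iE(Q,i).
\]
They are multiples of $1/(d2^d)$. A flat cube costs $1/(2d)$ times its multiplicity. Let $n=0,0,1,2$ for the walls $ab=00,11,10,12$, respectively.

\begin{lemma}
For prescribed bond patterns on a set $X$ of cubes,
\begin{equation}
P_H^{ab}(\mbox{patterns})\le C^{A+|X|}\,q^{\,nA/(2d)-\sum_{Q\in X}E(Q)} .
\label{pattern}
\end{equation}
\end{lemma}

\begin{proof}
Double the cylinder to a torus with $V=2HA$ sites, and put $N=\min(L,2H)$. When one pattern is reflected over the torus, each cluster is a single site or has at least $N$ sites. The resulting configuration has weight at most $(Cq^{1-E(Q)})^V$. The empty configuration has weight $q^V$. So each prescribed cube contributes a factor $Cq^{-E(Q)}$ to the chessboard estimate.

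Since the transfer matrices are positive semidefinite, $V^{-1}\log Z$ decreases in each periodic side. Comparison with the cubic torus of side $N$ gives $Z\le C^Ae^{fV}$.

A wall has weight $b_c^A$ on the torus, where $b_0=q$ and $b_1=b_2=z^{d-1}$. Put
\[
\hat Z_H^{ab}=(b_ab_b)^{A/2}e^{-fAH}Z_H^{ab}.
\]
Impose the walls, the patterns and their mirror images on the torus, and take a square root. The part of $\hat Z_H^{ab}$ with the given patterns is then at most $C^{A+|X|}q^{-\sum E(Q)}$. It remains to prove
\begin{equation}
\hat Z_H^{ab}\ge C^{-A}q^{-nA/(2d)} .
\label{lower}
\end{equation}

In a large wired box with $\beta\ge\bc$, open all bonds in every $H$th layer. By FKG this costs at most a factor 2 per bond. In a large free box at $\bc$, close all bonds touching every $H$th layer, with the same bound. These give
\[
F_H^{cc}+\log b_c\ge fH-C\qquad(c=0,1).
\]
Also $Z_H^{cc}\ge\exp(AF_H^{cc})$, by the monotonicity in the periodic sides. A change of $\beta$ by $O(L^{-d})$ changes $\log\hat Z$ by $O(1)$. This proves (\ref{lower}) for $n=0$.

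For $b=0,2$, open layer $H-1$ and close the bonds above it. This gives $Z_H^{1b}\ge z^{(d-1)A}Z_{H-1}^{11}$. A finite cluster of $j$ sites in $\Z^d$ has at most $d(j-1)$ bonds, so $e^f\le Cq$. These two bounds give (\ref{lower}) for $n=1,2$.
\end{proof}

\begin{lemma}
Let $\delta=Cq^{-\kappa}$. The probability that all cubes in $j\ge1$ given rows are bad is at most $\delta^{jA}$. The probability that at most three given rows are filled by given flat patterns, of total multiplicity greater than $n$, is at most $\delta^A$.
\end{lemma}

\begin{proof}
The second statement is immediate from (\ref{pattern}). We prove the first.

If $n\ge1$, take the bonds from the bottom cluster to the component of its complement that contains the top wall. They form a minimal cutset. If $n=2$, take the corresponding cutset of the top cluster as well.

The cycle space is generated by plaquettes and by cycles in a wall, and the latter avoid the cutset. Each cutset is therefore connected through plaquettes \cite[lemma 1]{timar}. It also meets every vertical line. So there are at most $H^2C^p$ choices of cutsets of total size $p$.

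Let $X$ consist of the $j$ rows and of all cubes containing the inner endpoint of a cutset bond. Such an endpoint has an open bond and a closed bond, and so has positive cost. Therefore
\begin{equation}
\sum_XE(Q)\ge\kappa p .
\label{cost1}
\end{equation}
We claim also that
\begin{equation}
\sum_XE(Q)\ge\frac{nA}{2d}+\kappa jA .
\label{cost2}
\end{equation}

On each vertical line mark the highest site of the bottom cluster if $n\ge1$, and the lowest site of the top cluster if $n=2$. These $nA$ sites are distinct inner endpoints of vertical cutset bonds. Call a marked site {\it regular} if all its other bonds are open. A marked site in a wall is regular and has total cost $1/(2d)$.

For another marked site $i$, let $a_k\in\{0,\frac12,1\}$ be the fraction of its bonds in direction $k$ that are open. Then $a_d\le\frac12$ and
\[
\sum_{Q\ni i}E(Q,i)=1-\prod_k(1-a_k)-\frac1d\sum_ka_k .
\]
If some $a_k=1$, this is at least $1/(2d)$, with equality only at a regular site. Otherwise it equals $1-2^{-r}-r/(2d)$ for some $1\le r\le d$, which exceeds $1/(2d)$ since $d\ge3$. Thus every irregular marked site has an excess cost of at least $\kappa$.

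Next, each bad cube has a corner of positive cost that is not a regular marked site. Suppose otherwise. At each corner the horizontal bonds of the cube are then all open or all closed, so each horizontal face is all open or all closed. An open vertical bond forces both faces to be open. Since the cube is bad, both faces are open and the vertical bonds are mixed. All corners now lie in one cluster. The lower end of a closed vertical bond has positive cost and cannot be a regular marked site, which is a contradiction. A site lies in at most $2^d$ cubes, so (\ref{cost2}) follows.

A convex combination, with small weight on (\ref{cost1}), gives
\[
\sum_XE(Q)-\frac{nA}{2d}\ge\kappa(jA+p).
\]
Sum (\ref{pattern}) over the cutsets and the patterns on $X$. The result is at most $H^2\sum_{p\ge0}(Cq^{-\kappa})^{jA+p}$, as required.
\end{proof}

For the walls $11$, the event $D$ produces a cutset with $p\ge A$. The same summation with (\ref{cost1}) gives $\phi^{11}(D)\le e^{-A}$. By lemma 1 this proves (F2).

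Let $u$ be the greatest height of the bottom cluster and $v$ the least height of the top cluster. For the walls $10$ we put $v=H$. For $c\ge1$, an interval of heights has a {\it $c$-sheet} if no path of sites with colours other than $c$ crosses it. It has a {\it $0$-sheet} if no open path crosses it.

\begin{lemma}
Statements (i) and (ii) hold with probability at least $1-e^{-\ell}$.

(i) For $00$, all open paths have diameter less than $\ell/4$. For $11$, the walls are joined, and all paths of sites not joined to them have diameter less than $\ell/4$.

(ii) For $10$ and $12$ we have $u\le v+2\ell$. An interval of length $\ell$ has a $1$-sheet if it lies in $[0,u-\ell]$, a $0$-sheet if it lies in $(u,v)$, and a $2$-sheet if it lies in $[v+\ell,H]$.

(iii) Let $H=L+1$, and let $\alpha$ be the mean of $\max(v-u,0)/H$ under $P^{12}$. The density of open bonds under $P^{12}$ is within $C\delta+o(1)$ of $1-\alpha$. Moreover $\theta^{12}\ge1-\alpha-C\delta-o(1)$ and $\theta^{11}\ge1-C\delta-o(1)$.
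\end{lemma}

\begin{proof}
Apply the chessboard estimate to $P_H^{ab}$ in the horizontal directions, with columns as blocks. By lemma 5, any $r$ given cubes are all bad with probability at most $\delta^r$.

In each row group the bad cubes into components, counting cubes that touch as adjacent. We may assume that each component has fewer than $\ell/8$ cubes, since the contrary has probability at most $HA(C\delta)^{\ell/8}$. A component together with the cubes it encloses in its row is an {\it island}.

The exterior boundary of a component is connected through faces \cite{timar}, so paths can be diverted around islands. Hence the rest of the row is connected through faces and winds around the torus. We call it the {\it sea}. As $d\ge3$, two cubes of a row that share a face and are not bad have the same pattern. So the sea has a single pattern.

The diameter of an island is at most the size of its component. A path of island cubes of diameter $r$ thus gives a chain of distinct touching islands whose components have total size $p\ge r$. There are at most $C^p$ such chains from a given cube. Indeed, a component of size $p_k$ has at most $C^{p_k}$ shapes and $C(p_{k-1}+p_k)^d$ positions relative to the preceding one. The probability of such a path is therefore at most $(C\delta)^r$. We may assume that none has diameter $\ell/8$. Likewise a given cube is in an island with probability at most $C\delta+o(1)$.

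Now choose at most three rows, and flat patterns for them of total multiplicity greater than $n$. Call a column special if it shows all these patterns, or if it is bad in one of these rows. By lemma 5, any $r$ given columns are special with probability at most $(4\delta)^r$. We may assume that the special components have size less than $\ell/8$ for all $O(H^3)$ choices. The non-special columns then contain a connected winding set, which lies in the sea of each chosen row. So the seas do not have the chosen patterns.

It follows that the flat seas have total multiplicity at most $n$. The same argument, using only bad cubes, shows that the seas of consecutive rows share a column. The events excluded so far have total probability less than $e^{-\ell}$ when $q$ is large.

The sequence of seas is now determined. They are all closed for $00$ and all open for $11$. For $10$ they are open up to a layer $t_1$, flat in one row, and closed above it; here we put $t_2=H$. For $12$ the event $D$ forces a flat sea. The seas are then open below a layer $t_1$ and above a layer $t_2>t_1$. Between these layers there is one flat row of multiplicity two, or there are two flat rows with only closed seas between them.

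The open bonds of the seas are joined to the wall on their own side. Beyond its own seas, a wall cluster can advance only through islands. Hence $t_1\le u\le t_1+\ell$ and $t_2-\ell\le v\le t_2$. Any path violating (i) or (ii) would also run through islands only. This proves (i) and (ii). The bound on the density of islands gives (iii).
\end{proof}

\section{The scale $L^{-d}$}

We take $\beta=\bc-x/(\Delta L^d)$. The argument applies equally to convergent sequences of $x$, which gives the uniformity in theorem 2.

\begin{lemma}
Put $\lambda_c=\exp\{A[f(\bc)+(\beta-\bc)e_c]\}$. There are numbers $N_c$, independent of $H$, such that uniformly in $\ell\le H\le2L$
\begin{equation}
Z_H^{cc}=(1+o(1))\,N_c\lambda_c^H .
\label{pure}
\end{equation}
Also $P_H^{11}(\sigma_i=1)\to\mu^1(\sigma_0=1)$ uniformly for $i$ at distance at least $\ell/2$ from the walls.
\end{lemma}

\begin{proof}
Surround a bond by a box of radius $\lfloor\ell/3\rfloor$, cut off at the walls. Under $P_H^{11}$, the probability that its spins agree is at most the value in the wired box. For the converse, explore from outside the box the paths of colours other than 1. By lemma 6(i) they stay away from the bond, except with probability $e^{-\ell}$. What remains is a smaller domain with boundary colour 1. Thus the two probabilities differ by at most $e^{-\ell}$. The same holds for the event $\sigma_i=1$.

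For $P_H^{00}$ we compare with the free box by exploring open clusters, with the same error. By monotonicity these comparisons extend to all $\beta\ge\bc$ for $11$, and to all $\beta\le\bc$ for $00$.

In the middle of the cylinder of height $L$ they hold for every radius between $\ell/3$ and $L/3$. Applying this to $L,2L,4L,\dots$ shows that the value in an uncut box is within $Ce^{-\ell}$ of its infinite-volume limit.

Now use the identities
\begin{align*}
\log Z_H^{00}(\bc)&=A(H-1)\log q+\int_0^{\bc}\sum_{\langle i,j\rangle}P_H^{00}(\sigma_i=\sigma_j)\,d\beta,\\
\log Z_H^{11}(\bc)&=\sum_{\langle i,j\rangle}\Big[\bc+\int_{\bc}^\infty P_H^{11}(\sigma_i\ne\sigma_j)\,d\beta\Big].
\end{align*}
Replacing the probabilities by box values causes a total error $o(1)$. In the second integral we use here that both probabilities are at most $q/(q+z)$. The infinite-volume versions of the two identities each give $f(\bc)$ per site. No box meets both walls, so the corrections from the walls do not depend on $H$. This proves (\ref{pure}) at $\bc$.

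A change of $\beta$ by $O(L^{-d})$ changes the box values by $o(1)$. This gives the last assertion. It also gives $\partial_\beta\log Z_H^{cc}=e_cAH+o(L^d)$ throughout the window, and (\ref{pure}) follows by integration.
\end{proof}

\subsection*{Insertion of a wall}

Let $3\ell<s<H-3\ell$. For $c=1,2$ let $B_c$ be the event that layer $s$ has colour $c$ throughout. Let $B_0$ be the event that all bonds touching layer $s$ are closed. Then
\[
P_H^{ab}(B_c)=\nu_c\,Z_s^{ac}Z_{H-s}^{cb}/Z_H^{ab},\qquad \nu_0=q^A,\quad\nu_1=\nu_2=e^{\beta(d-1)A}.
\]
We normalize by putting
\[
\pi_c=\frac{P_H^{ab}(B_c)}{\nu_cN_c},\quad
g(H)=\frac{Z_H^{10}}{\sqrt{N_0N_1}\,\lambda_1^H},\quad
k(H)=\frac{Z_H^{12}}{N_1\lambda_1^H},\quad
\rho=\frac{\lambda_0}{\lambda_1}=e^{x/L}.
\]
By (\ref{pure}) we have, up to factors $1+o(1)$,
\begin{align}
10:\quad&\pi_1=\frac{g(H-s)}{g(H)},\quad \pi_0=\frac{\rho^{H-s}g(s)}{g(H)};\label{pi10}\\
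12:\quad&\pi_1=\frac{k(H-s)}{k(H)},\quad \pi_2=\frac{k(s)}{k(H)},\quad \pi_0=\frac{g(s)g(H-s)}{k(H)}.\label{pi12}
\end{align}
We shall identify these ratios with the probabilities of the events
\[
\Phi_1=\{u\ge s\},\qquad\Phi_2=\{v\le s\},\qquad\Phi_0=\{u<s<v\}.
\]
Write $P$ for $P_H^{ab}$. Let $\eta(s)$ be the probability that $u$ or $v$ is within $3\ell$ of $s$. Note that $\sum_s\eta(s)=O(\ell)=o(L)$.

{\it Lower bound.} Let $S_c$ be the event that $[s-2\ell,s-\ell]$ and $[s+\ell,s+2\ell]$ both have $c$-sheets. Explore inward from the layers $s\pm2\ell$, along colours other than $c$, or along open bonds if $c=0$. On $S_c$ the unexplored domain has boundary condition $c$. It lies between the cylinders of heights $2\ell$ and $4\ell$ centred at $s$. The probability of $B_c$ decreases with this domain, and for both cylinders it is $(1+o(1))\nu_cN_c$. With lemma 6(ii) we get
\begin{equation}
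P(\Phi_c\setminus S_c)\le\eta(s)+o(1),\qquad P(S_c)\le(1+o(1))\,\pi_c .
\label{low}
\end{equation}

{\it Upper bound.} Let $E$ depend only on the configuration outside the layers $(s-\ell,s+\ell)$. For $c\ge1$, boundary colour $c$ is the most favourable condition for $B_c$. For $c=0$ and a bond event $E$, the free condition is the most favourable, provided that $E$ implies $D$ when the walls are $12$. Thus
\[
P(B_c\cap E)\le(1+o(1))\,\nu_cN_c\,P(E).
\]
If $P(E|B_c)\to1$, it follows that $\pi_c\le P(E)+o(1)$.

For $c=1$ take $E=\{u\ge s-\ell\}$. Given $B_1$, the lower part is a $11$ cylinder, so lemma 6(i) applies. The case $c=2$ is symmetric. For $c=0$ and walls $10$, let $E$ be the event of a $0$-sheet in $[s+\ell,s+2\ell]$. It implies $u<s+2\ell$, and lemma 6(i) applies to the upper part. Together with (\ref{low}), these choices give
\begin{equation}
|\pi_c-P(\Phi_c)|\le\eta(s)+o(1).
\label{identify}
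\end{equation}
The remaining case, $c=0$ with walls $12$, is treated below. By lemma 6(ii), the probabilities $P(\Phi_c)$ add up to 1 within the same error.

\subsection*{One interface}

The bound $\pi_1\le1+o(1)$ shows that $g$ is asymptotically non-decreasing on the scale $L$. By a diagonal argument, along a subsequence there is a non-decreasing function $G$ on $(0,2)$ with the following property. If $H/L\to h$ and $G$ is continuous at $h$, then $g(H)/g(2L)\to G(h)$.

From here on we measure $s$ in units of $L$. For such $h$ and almost every $s\in(0,h)$, (\ref{pi10}) and (\ref{identify}) give
\begin{equation}
G(h)=G(h-s)+e^{x(h-s)}G(s).
\label{G}
\end{equation}
This also holds at $h=2$ with left side 1.

Put $\gamma(h)=\int_0^he^{xs}ds$. If $x\ne0$, exchanging $s$ and $h-s$ in (\ref{G}) shows that $G/\gamma$ is constant. If $x=0$, integration gives $hG(h)=2\int_0^hG$, so $G$ is linear. In both cases $G=\gamma/\gamma(2)$, whatever the subsequence. With $\Gamma_L=g(2L)/\gamma(2)$ we have proved
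\begin{equation}
g(H)=(1+o(1))\,\Gamma_L\,\gamma(H/L)
\label{g}
\end{equation}
uniformly for $H/L$ in compact subsets of $(0,2)$.

It follows that $P_H^{10}(u\ge sL)\to\gamma(h-s)/\gamma(h)$. In particular $P_H^{10}(u\ge H-\ell)\to0$: the interface is not bound to the free wall.

\subsection*{Two interfaces}

For the walls $12$ and $c=0$, take $E=\{u<sL-\ell,\ v>sL+\ell\}$ in the upper bound. Given $B_0$, the system splits into two wired--free cylinders. The last result gives $P(E|B_0)\to1$. So (\ref{identify}) holds in this case too, when $s$ stays away from $0$ and $h$.

By (\ref{sch}), (\ref{pure}) and (\ref{g}),
\begin{equation}
\limsup k(H)/\Gamma_L^2\le e^{-xh}\gamma(h)^2=O(h^2)\qquad(H/L\to h).
\label{small}
\end{equation}
As before, $k(H)/\Gamma_L^2$ has a non-decreasing subsequential limit $K(h)$. At its continuity points, (\ref{pi12}) and (\ref{identify}) give, for almost every $s$,
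\[
K(h)=K(s)+K(h-s)+\gamma(s)\gamma(h-s).
\]
One solution is $\chi(h)=\int_0^h(h-s)e^{xs}ds$. The difference $U=K-\chi$ satisfies $hU(h)=2\int_0^hU$, and so is linear. Its coefficient is the weight of a bound pair of interfaces, and (\ref{small}) forces it to vanish. Thus $K=\chi$.

For $H=L+1$ we conclude that, in the mean over $s\in(0,1)$,
\begin{equation}
P^{12}(u<sL<v)\to\frac{\gamma(s)\gamma(1-s)}{\chi(1)} .
\label{profile}
\end{equation}
At $\TC$ this profile of the disordered phase is $2s(1-s)$.

\begin{proof}[Proof of theorem 2]
By (\ref{low}) and (\ref{identify}), the events $S_c$ and $\Phi_c$ differ by vanishing probability at all but $o(L)$ heights. Given $S_0$, a spin at that height is not joined to a wall, so it is at least 3 with probability $(q-2)/q$. Given $S_1$ or $S_2$, this probability is $(q-2)(1-m)/q+o(1)$, by the domain comparison used for (\ref{low}) and by lemma 7. The latter value also holds under $P^{11}$. The two values differ by $w$. Hence
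\[
\frac{W_L}{L}\to\frac{w}{\chi(1)}\int_0^1\gamma(s)\gamma(1-s)\,ds
=\frac{w}{\chi(1)}\Big[\chi(1)-2\int_0^1\chi\Big]=w\,\Omega(x).
\]

It remains to locate the peak. By (\ref{profile}), the quantity $\alpha$ of lemma 6(iii) tends to $1/3$ at $\bc$. The mean number of open bonds under $P^{12}$ increases with $\beta$, because its derivative in $\log z$ is a variance. For $\bc\le\beta\le\bc+\varepsilon_L$, lemma 6(iii) therefore gives
\[
\theta^{11}-\theta^{12}\le\tfrac13+C\delta+o(1).
\]
It also gives $m\ge1-C\delta$. So $W_L\le wL/2$ in this range when $q$ and $L$ are large.

For $0\le x\le x_0$ we have $W_L/L\le w\Omega(x_0)+o(1)$, and $\Omega(x_0)<1$. But $W_{\max}/L\to w$ by theorem 1. For large $L$ the maximum must therefore lie at $x>x_0$, and $x_0$ is arbitrary.
\end{proof}

\section{Summary}

We have determined the finite-size behaviour of the net-adsorption in the geometry of \cite{yam}. Linear growth of the peak implies a jump of the magnetization for every $q\ge3$ and $d\ge2$. Conversely, under (F1) and (F2) the peak is $(q-2)mL/q+o(L)$. The adsorption keeps this value on a plateau above $\TC$, which ends at
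\[
T=\TC+\frac{\TC^2\,\tau}{\Delta L}+o(1/L).
\]
These statements are unconditional for $d=2$ with $q>4$, and for $d\ge3$ with large $q$. In the latter case, for even $L$, the scaling function is (\ref{Omega}) and $W_L(\TC)/W_{\max}(L)\to1/3$. The peak then lies above $\TC$ and outside every window of width $L^{-d}$.

For $q=d=3$, properties (F1) and (F2) remain assumptions. They give $W_{\max}(L)/L\to m/3$. If $\tau$ is identified with the value $0.00163$ of \cite{jv}, the plateau ends near $\TC+0.033/L$. The same value gives $\tau L^2\approx1.5$ at $L=30$. This suggests that the lattices of \cite{yam} were too small to support well-formed interfaces, and that the fitted shift $-41L^{-3}$ describes a crossover.

\begin{thebibliography}{99}
\bibitem{baxter} Baxter R J 1973 {\it J. Phys. C} {\bf 6} L445
\bibitem{dst} Duminil-Copin H, Sidoravicius V and Tassion V 2017 {\it Commun. Math. Phys.} {\bf 349} 47
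\bibitem{dghmt} Duminil-Copin H, Gagnebin M, Harel M, Manolescu I and Tassion V 2021 {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 54} 1363
\bibitem{ks} Koteck\'y R and Shlosman S B 1982 {\it Commun. Math. Phys.} {\bf 83} 493
\bibitem{bch} Biskup M and Chayes L 2003 {\it Commun. Math. Phys.} {\bf 238} 53
\bibitem{wy} Wu W and Yang S 2026 arXiv:2612.37386, section 1
\bibitem{jv} Janke W and Villanova R 1997 {\it Nucl. Phys. B} {\bf 489} 679
\bibitem{sp} Selke W and Pesch W 1982 {\it Z. Phys. B} {\bf 47} 335; Selke W and Huse D A 1983 {\it Z. Phys. B} {\bf 50} 113
\bibitem{yk} Yamagata A and Kasono K 1992 {\it Z. Phys. B} {\bf 87} 219
\bibitem{yam} Yamagata A 1993 {\it J. Phys. A} {\bf 26} 2091 (arXiv:cond-mat/9208025)
\bibitem{ciss} Carlon E, Igl\'oi F, Selke W and Szalma F 1999 {\it J. Stat. Phys.} {\bf 96} 531
\bibitem{ds} Delfino G and Squarcini A 2013 arXiv:1310.4425
\bibitem{dmmr} De Coninck J, Messager A, Miracle-Sol\'e S and Ruiz J 1988 {\it J. Stat. Phys.} {\bf 52} 45
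\bibitem{schonmann} Schonmann R H 1988 {\it J. Stat. Phys.} {\bf 52} 61
\bibitem{mmrs} Messager A, Miracle-Sol\'e S, Ruiz J and Shlosman S 1991 {\it Commun. Math. Phys.} {\bf 140} 275
\bibitem{dgo} Dober M, Glazman A and Ott S 2026 arXiv:2604.21669
\bibitem{bkms} Borgs C, Koteck\'y R and Miracle-Sol\'e S 1991 {\it J. Stat. Phys.} {\bf 62} 529
\bibitem{bkm} Borgs C, Koteck\'y R and Medved' I 2002 {\it J. Stat. Phys.} {\bf 109} 67
\bibitem{bv} Baig M and Villanova R 2002 arXiv:hep-lat/0203011
\bibitem{pe} Parry A O and Evans R 1990 {\it Phys. Rev. Lett.} {\bf 64} 439
\bibitem{pf} Privman V and Fisher M E 1983 {\it J. Stat. Phys.} {\bf 33} 385
\bibitem{bi} Borgs C and Imbrie J Z 1992 {\it Commun. Math. Phys.} {\bf 145} 235
\bibitem{grimmett} Grimmett G 2006 {\it The Random-Cluster Model} (Berlin: Springer)
\bibitem{gm} Glazman A and Manolescu I 2023 {\it Probab. Math. Phys.} {\bf 4} 209
\bibitem{martirosian} Martirosian D H 1986 {\it Commun. Math. Phys.} {\bf 105} 281
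\bibitem{lmmrs} Laanait L, Messager A, Miracle-Sol\'e S, Ruiz J and Shlosman S 1991 {\it Commun. Math. Phys.} {\bf 140} 81
\bibitem{fils} Fr\"ohlich J, Israel R, Lieb E H and Simon B 1978 {\it Commun. Math. Phys.} {\bf 62} 1
\bibitem{timar} Tim\'ar \'A 2013 {\it Proc. Amer. Math. Soc.} {\bf 141} 475
\end{thebibliography}

\end{document}
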